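# Beyond Grover search for book layouts and two-level drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caroppo, Da Lozzo and Di Battista solve seven graph drawing problems by Grover search over vertex orders. Each of their worst-case bounds is at least $n^{n/2}$. We give faster algorithms for six of the seven.

- Book embedding takes time $2^{O(n)}$ for every fixed number of pages.
- Two-level quasi-planarity takes time $2^{O(n/\log n)}$.
- Two-level skewness and book skewness take quantum time $O(1.682^n)$ and $O(1.728^n)$.
- Two-level $k$-planarity takes time $n^{O(k)}$.
- One-page crossing minimization on sparse graphs takes quantum time $n^{(1/4+o(1))n}$.

The first two algorithms also improve the best known bounds for queue layouts.

## 1. Introduction

The input is a simple graph $G$ with $n\ge3$ vertices and $m$ edges. All our problems can be solved one component at a time, so we assume that $G$ is connected. Logarithms are binary, and $O^*$ hides polynomial factors.

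In a linear order of the vertices, edges $ab$ and $a'b'$ *cross* if $a<a'<b<b'$ and *nest* if $a<a'<b'<b$. A *stack* is an edge set with no crossing pair. A *queue* is an edge set with no nesting pair.

A *two-level drawing* of a bipartite graph $(U,V,E)$ is a pair of linear orders on $U$ and $V$. In it, $uv$ and $u'v'$ cross if $u<u'$ and $v'<v$. We write $\nu=|U|$ and assume $\nu\le n/2$.

The seven problems of [1] ask for the following objects.

- **BT:** a vertex order and a partition of the edges into $\tau$ stacks (pages).
- **OPCM:** a vertex order with at most $\rho$ crossings.
- **BS:** at most $\sigma$ edges whose deletion leaves an outerplanar graph.
- **TLCM:** a two-level drawing with at most $\rho$ crossings.
- **TLKP:** a two-level drawing with at most $k\ge1$ crossings on each edge.
- **TLQP:** a two-level drawing with no three pairwise crossing edges.
- **TLS:** at most $\sigma$ edges of a bipartite graph whose deletion leaves a forest of caterpillars.

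Up to polynomial factors and the rounding of logarithms, the main theorem of [1] gives quantum time $n^{n/2}$. There is an extra factor $\tau^{m/2}$ for BT and $m^{\sigma/2}$ for TLS and BS. These bounds are divided by $\sqrt M$ when there are $M$ solutions. We compare worst-case bounds; interleaving our algorithms with theirs retains that gain.

### Best previous results

The following are the best bounds that we know of.

**BT.** Ganian et al. [2] solve the case $\tau=2$ in time $2^{O(\sqrt n)}$. Depian et al. [3] break the $n^{O(n)}$ barrier for one queue, with time $2^{O(n)}$. For three or more stacks, or two or more queues, that barrier remained. Combining Grover search with the $O^*(2^m)$ fixed-order algorithm of [4] solves BT in time $n^{n/2}2^{O(m)}$.

**TLCM, TLKP, TLQP.** One can search over the orders of $U$ and solve the remaining one-sided problem in time $2^{O(n)}$; see [5] for TLCM and [6] for TLQP. This gives quantum time $n^{n/4}2^{O(n)}$. TLCM can also be solved in time $O^*(2^{O(\sqrt\rho\log\rho)})$ [7], and TLKP in time $2^{O(k^3)}n^{O(k)}$ [8].

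**TLS, BS.** The method of Amini, Fomin and Saurabh [9] for maximum subgraphs in minor-closed classes gives time $2^{O(n)}$. For TLS, a routine dynamic program over subsets gives $O^*(2^n)$, and time $O^*(2^{O(\sigma)})$ is known [10].

**OPCM.** There is an $O^*(2^{O(\rho\log\rho)})$ algorithm [11]. For unrestricted $\rho$ we know of no published improvement on the exponent in [1].

### New results

**Theorem.** The following bounds hold, including the construction of a solution. Quantum and randomized algorithms have bounded error.

1. **BT.** Let $B=\binom{m+\tau n}{m}$. BT can be solved in deterministic time $B^2\,2^{(\log n)^{O(1)}}$ and in quantum time $B\,2^{(\log n)^{O(1)}}$. In particular, the deterministic time is $2^{O(\tau n)}$ and the quantum time is at most $2^{(2\tau+1)n+o(n)}$. Time $2^{O(\tau n)}$ also suffices for any mixture of $\tau$ stacks and queues.
2. **TLQP.** TLQP and the one-queue layout problem can be solved deterministically in time $2^{O(n/\log n)}$ and polynomial space.
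3. **TLS.** TLS can be solved in randomized time $O^*(3^\nu)\le O(1.733^n)$. It can be solved in quantum time $O^*(2^{3\nu/2})\le O(1.682^n)$ with polynomially many qubits.
4. **BS.** BS can be solved in deterministic time $2^{n+o(n)}$. It can be solved in quantum time $O(1.728^n)$ with quantum random access memory (QRAM).
5. **TLKP.** TLKP can be solved deterministically in time $n^{O(k)}$.
6. **OPCM.** Let $d=\lceil 2m/n\rceil$. For an absolute constant $C$, OPCM can be solved in quantum time $n^{n/4}(Cd\log n)^{3n/2}$, and deterministically in the square of this time.

Only part 4 uses QRAM.

Parts 2–4 improve the worst-case bounds with no restriction on the input. Part 1 gives time $2^{o(n\log n)}$ for $\tau=o(\log n)$, and part 5 does so for $k=o(n)$. Part 6 improves the exponent of [1] when $m\le n^{7/6-\varepsilon}$, and halves it when $m=n^{1+o(1)}$. We do not improve the best known bounds for TLCM.

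## 2. Tools

We use the following published results.

- **Quantum search [12, 13].** A minimum or maximum of a function on $N$ points can be found with bounded error using $O(\sqrt N)$ evaluations. Repetition makes the error exponentially small at polynomial cost, so a constant number of such searches can be nested.
- **Graph isomorphism [14].** Isomorphism of $n$-vertex graphs can be decided deterministically in time $2^{(\log n)^{O(1)}}$. An isomorphism can be found within the same bound.
- **Planar separators [15].** The vertices of an $s$-vertex planar graph can be partitioned into $Y,S_1,S_2$ with $|Y|\le3\sqrt s$ and $|S_1|,|S_2|\le 2s/3$, so that no edge joins $S_1$ to $S_2$.
- **Counting planar graphs [16].** There are $2^{O(s)}$ unlabelled planar graphs on $s$ vertices.
- **Density [17, 18].** A stack or a queue has at most $2n-3$ edges. A graph with a $\tau$-stack layout has at most $(\tau+1)n$ edges.

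## 3. Book thickness

We search over layouts of unlabelled graphs and leave the naming of the vertices to an isomorphism test. Short encodings of unlabelled book embeddings are known from succinct data structures [19]. Enumeration of unlabelled candidates is also used in [9].

We may assume $\tau\le m$. Consider a layout on the positions $1,\dots,n$. For a page $q$ and a position $i$, let $o_{q,i}$ be the number of edges on page $q$ with left end $i$. Let $c_{q,i}$ be the number with right end $i$.

**Lemma 1.** The arrays $o$ and $c$ determine the edges of every page, and these edges can be recovered in polynomial time.

*Proof.* Fix a page $q$ and scan the positions from left to right. On reaching $i$, call an edge of the page *open* if its left end is less than $i$ and its right end is at least $i$. Maintain the multiset of left ends of the open edges.

Let $(a,i)$ and $(b,j)$ be open edges with $j>i$. In a stack we have $b\le a$, since otherwise $a<b<i<j$ is a crossing. In a queue we have $b\ge a$, since otherwise $b<a<i<j$ is a nesting.

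Hence the left ends of the edges ending at $i$ are the $c_{q,i}$ largest entries of the multiset for a stack, and the $c_{q,i}$ smallest for a queue. Output these edges and remove these entries. Then insert $o_{q,i}$ copies of $i$. ∎

**Proof of part 1.** Each array consists of $\tau n$ nonnegative integers with sum $m$. There are at most $B$ such arrays, and binomial coefficients let us compute an array from its lexicographic rank in polynomial time.

Accept a pair of arrays if the procedure of Lemma 1 produces a valid layout of a simple graph, and that graph is isomorphic to $G$. This test takes time $2^{(\log n)^{O(1)}}$.

If $G$ has a layout, its pair of arrays is accepted. Conversely, an accepted pair together with an isomorphism gives a layout of $G$. Exhaustive search uses at most $B^2$ tests, and quantum search uses $O(B)$.

For stacks, reject at once if $m>(\tau+1)n$. Otherwise $B\le2^{m+\tau n}\le2^{(2\tau+1)n}$. For mixed layouts, reject if $m>2\tau n$. Otherwise $B\le2^{3\tau n}$. ∎

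## 4. Two-level quasi-planarity and one queue

### A labelling problem

Each vertex of $G$ has one of two colours. We are given a set $\Lambda$ of $n^{O(1)}$ labels, each with a colour and a position in $[n]=\{1,\dots,n\}$. We are also given two polynomial-time binary relations on $\Lambda$, called Edge and Next.

A *solution* is a colour-preserving map $\varphi:V(G)\to\Lambda$ such that:

- every position is used exactly once;
- the labels of adjacent vertices satisfy Edge;
- the labels at positions $i$ and $i+1$ satisfy Next, for every $i<n$.

Let $H_\varphi$ be $G$ together with the path through its vertices in order of position.

**Lemma 2.** Suppose that $H_\varphi$ is planar for every solution $\varphi$. Then we can find a solution, or decide that none exists, in time $2^{O(n/\log n)}$ and polynomial space.

The proof guesses separators of the unknown graph $H_\varphi$. It treats small components up to isomorphism, an idea that Bodlaender, Nederlof and van der Zanden [20] used for subgraph isomorphism.

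*Proof.* Reject if $G$ is not planar. A *subproblem* $(X,\psi,S,P)$ consists of:

- a vertex set $X$ with a colour-preserving labelling $\psi$ that uses distinct positions and satisfies all constraints inside $X$;
- a vertex set $S$, disjoint from $X$, all of whose neighbours lie in $S\cup X$;
- a set $P$ of $|S|$ positions unused by $\psi$, such that every position adjacent to one in $P$ is in $P$ or is used by $\psi$.

The task is to extend $\psi$ to $S$, using exactly the positions in $P$ and satisfying all constraints inside $S\cup X$. Initially $X=\emptyset$, $S=V(G)$ and $P=[n]$. The case $S=\emptyset$ is trivial.

*Branching.* Let $s=|S|$. Try all of the following choices.

1. Choose $Y\subseteq S$ with $|Y|\le3\sqrt s$. Choose an extension $\psi'$ of $\psi$ to $X'=X\cup Y$ that gives $Y$ distinct positions in $P$ and satisfies all constraints inside $X'$.
2. Split the remaining positions of $P$ into $P_1,P_2$, with no position of $P_1$ adjacent to one of $P_2$.
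3. Split $S\setminus Y$ into unions $S_1,S_2$ of components of $G-X'$, with $|S_j|=|P_j|\le2s/3$.

For each choice, solve both subproblems $(X',\psi',S_j,P_j)$ recursively. If both calls succeed, return the union of their answers. No constraint involves both $S_1$ and $S_2$, so every returned labelling is valid.

We restrict step 3 as follows. Fix a small constant $\varepsilon>0$, and call a component *small* if it has at most $\varepsilon\log n$ vertices. Two small components $D,D'\subseteq S\setminus Y$ are *equivalent* if some colour-preserving isomorphism $G[X'\cup D]\to G[X'\cup D']$ fixes $X'$ pointwise. Brute force tests this in time $n^{O(\log\log n)}$. For each equivalence class we choose only how many members go to $S_1$, and we take the first ones in a fixed order.

*Completeness.* Call a subproblem *good* if some solution $\varphi$ of the whole problem extends $\psi$ and places $S$ on $P$. We show by induction on $s$ that the algorithm succeeds on good subproblems.

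Apply the separator theorem to $H_\varphi[S]$. This gives a choice in the unrestricted steps 1–3 for which both subproblems are good. Permuting equivalent components gives a colour-preserving automorphism $\alpha$ of $G$ that fixes every vertex outside $S\setminus Y$. We can choose $\alpha$ so that the algorithm tries the split $\alpha(S_1),\alpha(S_2)$. The map $\varphi\circ\alpha^{-1}$ is again a solution, so both resulting subproblems are good.

*Running time.* The recursion has depth $O(\log n)$, and throughout it
$$|X'|\le\sum_{i\ge0}3\sqrt{(2/3)^in}=O(\sqrt n).$$
Step 1 has $n^{O(\sqrt n)}$ choices. The positions in step 2 form at most $|X'|+1$ maximal intervals, so that step has $2^{O(\sqrt n)}$ choices.

For step 3, there are at most $s/(\varepsilon\log n)$ components that are not small. We count the classes of small components in two groups.

- Suppose that $q$ components have at least three neighbours in $X'$. Contracting each of them gives a planar bipartite graph with at least $3q$ edges. Thus $3q\le2(q+|X'|)$, so $q\le2|X'|$.
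- The other components have at most $1+4|X'|$ distinct neighbourhoods. Indeed, the two-element neighbourhoods are the edges of a simple planar minor of $G$ on $X'$. For a fixed neighbourhood, a class is determined by a two-coloured planar graph with at most $\varepsilon\log n+2$ vertices, at most two of which are distinguished. For small enough $\varepsilon$ there are $O(n^{1/4})$ such graphs.

So there are $O(n^{3/4})$ classes, each with at most $n+1$ choices. A call at depth $i$ therefore makes
$$2^{O\left((2/3)^in/\log n\;+\;n^{3/4}\log n\right)}$$
recursive calls. The product over all depths is $2^{O(n/\log n)}$. Depth-first evaluation uses polynomial space. ∎

### Proof of part 2

**TLQP.** Colour each vertex by its side. Number $U$ from left to right by $1,\dots,\nu$, and number $V$ from right to left by $\nu+1,\dots,n$. Edges $(i,j)$ and $(i',j')$ with $i<i'\le\nu$ then cross exactly when $j<j'$. This is also the condition for them to cross in the linear order $1,\dots,n$.

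The relation "$i<i'$ and $j<j'$" is a strict partial order on the edges. It has no three-element chain exactly when the edges split into two antichains: for the forward direction, take the minimal elements and the rest. So a drawing is quasi-planar exactly when its edges split into two stacks, as observed in [6].

A label for $V$ is a position $j>\nu$. A label for $U$ is a position $i\le\nu$ together with two nonempty intervals $I_1(i),I_2(i)\subseteq\{\nu+1,\dots,n\}$. The relations are as follows.

- Edge requires $j\in I_1(i)\cup I_2(i)$.
- For $i<\nu$, Next requires $\max I_q(i+1)\le\min I_q(i)$ for $q=1,2$. For $i\ge\nu$ it requires nothing.

Given a solution, put each edge $(i,j)$ on a page $q$ with $j\in I_q(i)$. For two edges on one page, $i<i'$ implies $j'\le j$, so both pages are stacks. Drawing them above and below the line of vertices shows that $H_\varphi$ is planar.

Conversely, suppose we have two stacks. Let $I_q(i)$ be the smallest interval containing the neighbours of $i$ on page $q$. If there are none, use $\{\min I_q(i-1)\}$, or $\{n\}$ when $i=1$. This is a solution. Lemma 2 now solves TLQP.

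**One queue.** Use one colour. A label is a position $i$ with a nonempty interval $I(i)\subseteq[n]$. For adjacent vertices at positions $i<j$, Edge requires $j\in I(i)$. Next requires $\max I(i)\le\min I(i+1)$.

An order has no nesting exactly when $i<i'$ implies $j\le j'$ for all edges $(i,j),(i',j')$, written with the left end first. Every solution has this property. Conversely, given such an order, let $I(i)$ be the smallest interval containing the right neighbours of $i$. If there are none, use $\{\max I(i-1)\}$, or $\{1\}$ when $i=1$. This is a solution.

For planarity, form a cylinder from $[1,n]\times[0,1]$ by identifying $(x,0)$ with $(x,1)$. Draw the path along the seam, and draw each edge $(i,j)$ as the segment from $(i,0)$ to $(j,1)$. These segments have disjoint interiors. So $H_\varphi$ is planar and Lemma 2 applies. ∎

## 5. Two-level skewness

We compute the maximum number $\mathrm{opt}$ of edges in a subgraph that is a forest of caterpillars. These are the forests in which every vertex has at most two non-leaf neighbours.

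This section does not use the connectivity of $G$. We can therefore recover an optimal subgraph by deleting edges one at a time whenever this leaves $\mathrm{opt}$ unchanged.

For $0\le j<\nu$, let $V_j$ be $V$ together with $j$ new *dummy* vertices. Let $\emptyset\ne A\subseteq U$ and $p=|A|$. A *$j$-chain on $A$* is a sequence $a_1v_1a_2\cdots v_{p-1}a_p$ such that:

- the $a_i$ list $A$, and the $v_i$ are distinct elements of $V_j$;
- each non-dummy $v_i$ is adjacent to $a_i$ and $a_{i+1}$;
- each vertex of $U\setminus A$ is adjacent to some non-dummy $v_i$.

**Lemma 3.** $\mathrm{opt}$ is the maximum of $\nu-1-j+|N(A)|$ over the pairs $(A,j)$ that admit a chain.

*Proof.* A $j$-chain has $b\ge p-1-j$ non-dummy vertices $v_i$. Keep their $2b$ chain edges. Attach each vertex of $U\setminus A$ as a leaf to one of them. Attach each remaining vertex of $N(A)$ as a leaf to a vertex of $A$. The result is a forest of caterpillars, and its number of edges is
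$$2b+(\nu-p)+(|N(A)|-b)\ge\nu-1-j+|N(A)|.$$

Conversely, let $F$ be a spanning forest of caterpillars, and let $W=\{v\in V:\deg_Fv\ge2\}$. For each $v\in W$, select two of its $F$-neighbours, including all its non-leaf neighbours. Its unselected neighbours are leaves. Let $A$ be $U$ minus all these unselected leaves, and let $p=|A|$.

In $F[A\cup W]$, the vertices of $W$ have degree two and the vertices of $A$ have degree at most two. So this graph consists of $p-|W|\ge1$ paths with their ends in $A$. Joining the paths by $j=p-|W|-1$ dummies gives a $j$-chain.

Every edge of $F$ not incident to $W$ joins $A$ to a leaf in $N(A)\setminus W$. Hence
$$|E(F)|\le2|W|+(\nu-p)+(|N(A)|-|W|)=\nu-1-j+|N(A)|.\qquad∎$$

We detect chains by cancellation in characteristic two, following the path-reversal method of Björklund and of Björklund, Husfeldt, Kaski and Koivisto [21].

Fix $j$. For $u\in U$ and $v\in V_j$, introduce variables $z_u$, $x_{uv}$ and $y_{uv}$. Set $x_{uv}=0$ unless $uv\in E$ or $v$ is a dummy. Set $y_{uv}=0$ unless $uv\in E$. For disjoint $X,Y\subseteq U$, define over $\mathbb F_2$
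$$Q_p(X,Y)=[t^{\nu-p}]\sum_{a_1,\dots,a_p\in X}\ \sum_{\substack{v_1,\dots,v_{p-1}\in V_j\\ v_i\ne v_{i+1}}}z_{a_1}\prod_{i=1}^{p-1}\Big(x_{a_iv_i}x_{a_{i+1}v_i}\prod_{u\in Y}(1+ty_{uv_i})\Big),$$
where $[t^r]$ extracts the coefficient of $t^r$. At a given point, $Q_p(X,Y)$ can be evaluated in polynomial time by dynamic programming along the sequence, remembering its last two entries. Put
$$P_{A,j}=\sum_{X\subseteq A}\ \sum_{Y\subseteq U\setminus A}Q_{|A|}(X,Y).\tag{1}$$

**Lemma 4.** $P_{A,j}\ne0$ if and only if there is a $j$-chain on $A$.

*Proof.* Expand the products over $Y$. A term consists of a sequence $a_1v_1\cdots a_p$ with all $a_i\in A$, together with sets $D_1,\dots,D_{p-1}\subseteq U\setminus A$ of total size $\nu-p$.

Such a term occurs $2^r$ times in (1), where $r$ is the number of vertices of $U$ that are neither among the $a_i$ nor in any $D_i$. Only terms with $r=0$ survive. In these, the $a_i$ list $A$ and the $D_i$ partition $U\setminus A$. Thus
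$$P_{A,j}=\sum z_{a_1}\prod_ix_{a_iv_i}x_{a_{i+1}v_i}\prod_{u\in U\setminus A}\Big(\sum_iy_{uv_i}\Big),$$
where the outer sum is over the sequences in which the $a_i$ list $A$ and consecutive $v_i$ differ.

Consider a sequence in which some element of $V_j$ is repeated. Let $i$ be the first index for which $v_i$ occurs again, and let $l$ be the last index with $v_l=v_i$. Reverse the segment from $v_i$ to $v_l$. This preserves the summand, the condition on consecutive entries, and the indices $i$ and $l$. It is therefore an involution. It has no fixed point, because $l\ge i+2$ and it exchanges the distinct vertices $a_{i+1}$ and $a_l$. So all these sequences cancel.

Each remaining sequence with nonzero $x$-factors is a path with a marked start, and is determined by its monomial in $x$ and $z$. The coefficient of that monomial is nonzero exactly when every $u\in U\setminus A$ has a neighbour among the non-dummy $v_i$. ∎

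**Proof of part 3.** There are at most $\nu2^\nu$ polynomials $P_{A,j}$, each of degree at most $2\nu$. Give all variables independent uniform values in $\mathbb F_{2^{4\nu+4}}$. By the Schwartz–Zippel lemma and a union bound, the probability that some nonzero polynomial evaluates to zero is at most $2\nu^22^\nu/2^{4\nu+4}\le1/64$. Fix these values.

For the quantum algorithm, evaluate (1) by computing, adding and uncomputing its $2^\nu$ terms one at a time. This takes time $O^*(2^\nu)$ and polynomially many qubits. Quantum maximum finding over the pairs $(A,j)$ gives the maximum in Lemma 3 in time $O^*(2^{3\nu/2})$.

For the classical algorithm, fix $p$ and $j$ and tabulate $Q_p$ on all $3^\nu$ disjoint pairs. Each coordinate $u\in U$ of this table has three states: in $X$, in $Y$, or in neither. One coordinate at a time, replace these by two states:

- the entry for "$u\in A$" is the sum of the entries for "in $X$" and "in neither";
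- the entry for "$u\notin A$" is the sum of the entries for "in $Y$" and "in neither".

This yields (1) for all $A$ of size $p$ in time $O^*(3^\nu)$. ∎

## 6. Book skewness

In this section $G=(V,E)$. A *polygon* is a maximal outerplanar graph on at least three vertices of $V$, not necessarily a subgraph of $G$. Its *sides* are the edges of its outer cycle, and its other edges are *diagonals*. Its *weight* is the number of its edges that lie in $E$. Every outerplanar graph on $V$ extends to a polygon, so we seek a polygon on $V$ of maximum weight.

We reduce this to a set partition problem with small parts. We then use the quantum dynamic programming scheme of Ambainis et al. [22]. A similar cutting step was used for Steiner trees in [23].

Let $b=\lceil\sqrt n\rceil$. A *skeleton* consists of the following data.

- A tree $R$ on the nodes $1,\dots,r$, where $r\le b+1$.
- Distinct two-element sets $p_{ij}\subseteq V$, one for each edge $ij$ of $R$. For each $x\in V$, the edges whose pairs contain $x$ must form a connected or empty subgraph of $R$. We write $X_i$ for the union of the pairs at node $i$, and $X=\bigcup_iX_i$.
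- Integers $0\le n_i\le2b+1$ with $\sum_i n_i=n-|X|$.

There are $n^{O(\sqrt n)}$ skeletons.

For $S\subseteq V\setminus X$ of size $n_i$, consider the polygons on $X_i\cup S$ that have every pair at $i$ as a side. Let $f_i(S)$ be their maximum weight, not counting those pairs. If there is no such polygon, let $f_i(S)=-\infty$. Brute force computes $f_i(S)$ in time $n^{O(\sqrt n)}$.

**Lemma 5.** The maximum weight of a polygon on $V$ equals the maximum of
$$|\{ij\in E(R):p_{ij}\in E\}|+\sum_{i=1}^rf_i(S_i)\tag{2}$$
over all skeletons and all partitions $S_1,\dots,S_r$ of $V\setminus X$ with $|S_i|=n_i$.

*Proof.* Suppose that (2) is finite, and take polygons attaining the values $f_i(S_i)$. Add them in a breadth-first order of $R$.

By the connectivity condition, the polygon of a node $j$ with parent $i$ meets the earlier polygons in exactly the two vertices of $p_{ij}$. This pair is a side of the new polygon. It is also still a side of the union of the earlier ones, because the pairs are distinct. Gluing two polygons along a side gives a polygon in which all their other sides remain sides. We thus obtain a polygon on $V$ whose weight is (2).

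Conversely, take a polygon on $V$. Its $n-2$ triangles form a tree of maximum degree at most three, whose edges correspond to the diagonals. Root this tree at a leaf. Repeatedly cut off a lowest rooted subtree with at least $b$ nodes; such a subtree has at most $2b-1$ nodes. Including any remainder, this gives at most $b+1$ pieces. Each piece is a polygon with at most $2b+1$ vertices.

Let $R$ be the tree of pieces, and let the $p_{ij}$ be the cut diagonals. The triangles containing a vertex $x$ form a path whose edges are exactly the diagonals at $x$. This gives the connectivity condition. It also shows that piece $i$ meets $X$ in exactly $X_i$, and that each vertex outside $X$ lies in exactly one piece. We obtain a skeleton and a partition for which (2) is at least the weight of the polygon. ∎

**Proof of part 4.** Enumerate the $2^{o(n)}$ skeletons. For each one, let $N=n-|X|$ and maximize $\sum_if_i(S_i)$ as follows.

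Let $F_i(S)$ be the best value of a partition of $S$ into the parts $1,\dots,i$. Then $F_0(\emptyset)=0$ and
$$F_i(S)=\max_{T\subseteq S,\ |T|=n_i}\big(F_{i-1}(S\setminus T)+f_i(T)\big).$$
Each entry takes time $2^{o(n)}$. This gives the deterministic bound.

For the quantum bound, put $\alpha=0.0554$ and let $H$ be the binary entropy function. Since every $n_i$ is $O(\sqrt n)$, we can divide the parts into eight groups with these total sizes:

- $\alpha N/4+O(\sqrt n)$ for groups 1, 3, 5 and 7;
- $(1-\alpha)N/4+O(\sqrt n)$ for groups 2, 4, 6 and 8.

For each group, use the recurrence to tabulate its optimum on every set of the appropriate size. Store the tables in QRAM. This takes time $2^{H((1-\alpha)/4)N+o(n)}$.

Now use three nested levels of quantum maximum finding. The outer level splits $V\setminus X$ between groups 1–4 and groups 5–8. The middle level, applied to each half separately, splits that half between its two pairs of groups. The inner level splits the set of a pair between its two groups and reads both values from the tables. The time is
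$$2^{o(n)}\sqrt{2^N\cdot2^{N/2}\cdot2^{H(\alpha)N/4}}=2^{(3/4+H(\alpha)/8)N+o(n)}.$$

Both $H((1-\alpha)/4)$ and $3/4+H(\alpha)/8$ are less than $0.7887$, while $\log1.728>0.7891$. This gives the stated bound. An optimal partition is recovered by rerunning the inner searches on the optimal halves and tracing back through the tables. ∎

The scheme of [22] was recently improved for the travelling salesman problem [24]. We have not tried to transfer that improvement to (2).

## 7. Two-level $k$-planarity

A vertex of a two-level $k$-planar graph has at most $2k+2$ non-leaf neighbours [8]. To see this, suppose that it has more, and take one with at least $k+1$ others on each side. A second edge at this neighbour has at least $k+1$ crossings. We reject if the bound fails.

We use a window argument in the style of Saxe's bandwidth algorithm [25], but with windows of edges.

A *sweep* is a pair of orderings $e_1,\dots,e_m$ and $f_1,\dots,f_m$ of $E$ such that:

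- the edges at each vertex of $U$ are consecutive in the first ordering;
- the edges at each vertex of $V$ are consecutive in the second ordering;
- each edge is *inverted*, that is, differently ordered in the two orderings, with at most $k$ other edges.

A sweep defines orders on $U$ and $V$. Crossing edges are inverted, so the resulting drawing is $k$-planar.

Conversely, take a $k$-planar drawing. Leaves with a common neighbour are interchangeable, so we may assume that they appear in input order. Sort the edges lexicographically, once with the end in $U$ as the first key and once with the end in $V$ as the first key. Two edges are inverted exactly when they cross, so this is a sweep. Call a sweep obtained in this way *normal*.

Write $L_i=\{e_1,\dots,e_i\}$ and $L_i'=\{f_1,\dots,f_i\}$. An edge $e_p=f_q$ is inverted with exactly the edges of $L_{p-1}\triangle L'_{q-1}$. In particular, $|p-q|\le k$ in a sweep.

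**Lemma 6.** In time $n^{O(k)}$ we can list a family of pairs of edge sets that contains $(L_i,L_i')$ for every normal sweep and every $i$.

*Proof.* Include $(\emptyset,\emptyset)$, and let $i\ge1$. Put $Z=L_i\triangle L_i'$. An edge of $L_i\setminus L_i'$ is among the last $k$ entries of $e_1,\dots,e_i$, and the symmetric statement holds for $L_i'\setminus L_i$. Hence $|Z|\le2k$.

Let $u\in U$ be an end of $e_i$, and let $v\in V$ be an end of $f_i$. By consecutiveness, each other vertex has its edges of $E\setminus Z$ either all inside $L_i$ or all outside $L_i$.

Partition $E\setminus Z$ into the classes generated by the relation "share an end other than $u$ or $v$". Each class lies inside or outside $L_i$. Since $G$ is connected, each class contains an edge at $u$ or $v$, or is the unique class at some other end of an edge of $Z$. Apart from the edges joining $u$ or $v$ to leaves, there are therefore at most $2(2k+2)+4k$ classes.

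By normality, the edges of $L_i$ that join $u$ to leaves form an initial segment in input order. The same holds for $v$. So $L_i$ is determined by $Z$, $u$, $v$, at most $8k+4$ bits, and two integers that are at most $n$. Also $L_i'=L_i\triangle Z$. Enumerate all these data. ∎

**Proof of part 5.** Build both orderings simultaneously. A state after $i$ steps consists of a pair $(L_i,L_i')$ from Lemma 6 and the last $\min(i,k)$ entries of each ordering. There are $n^{O(k)}$ states.

A transition appends $e_{i+1}\notin L_i$ and $f_{i+1}\notin L_i'$, subject to two checks.

- The end of $e_{i+1}$ in $U$ is either an end of $e_i$ or is incident to no edge of $L_i$. The corresponding condition holds for $f_{i+1}$, $V$ and $L_i'$.
- Whenever an edge now appears in both orderings for the first time, its positions $p,q$ are at least $i+1-k$, and $|L_{p-1}\triangle L'_{q-1}|\le k$.

The state contains everything needed for these checks. Every path of $m$ transitions from the empty state gives a sweep, and every normal sweep gives such a path. A search of the state graph takes time $n^{O(k)}$. ∎

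## 8. One-page crossing minimization

The number of crossings is a nonlinear function of the indicators $[u<v]$. We show that it becomes linear once we guess a suitable partial order. For sparse graphs, this guess takes about half as many bits as a full order.

Call a partial order $\prec$ on $V(G)$ *resolving* if:

- the ends of every edge are comparable;
- for any two vertex-disjoint edges $a\prec b$ and $a'\prec b'$, either $a,a'$ are comparable or $b,b'$ are comparable.

**Lemma 7.** Given a resolving order, a linear extension with the fewest crossings can be found in time $2^{O(n)}$.

*Proof.* Consider vertex-disjoint edges $a\prec b$ and $a'\prec b'$. After exchanging their names if necessary, we have $a\prec a'$ or $b\prec b'$. In every linear extension, the indicator that they cross equals
$$[a'<b]-[b'<b]\quad\text{if }a\prec a',\qquad\quad[a'<b]-[a'<a]\quad\text{if }b\prec b'.$$
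So the number of crossings is $\sum_{u,v}w(u,v)[u<v]$, for integers $w(u,v)$ computable in polynomial time.

Build the extension from left to right. The vertex $v$ may follow a prefix with vertex set $S$ if $S$ contains all predecessors of $v$. The cost of this step is $\sum_{u\in S}w(u,v)$. This is a dynamic program over the $2^n$ sets $S$. ∎

**Lemma 8.** There is a list of $(O(d^3\sqrt n\log^3n))^n$ resolving orders such that every linear order of $V(G)$ extends one of them. Each entry can be computed from its index in polynomial time.

*Proof.* Fix a linear order $\pi:V(G)\to[n]$. We construct a resolving order that $\pi$ extends, and a short code for it. Put $h=\lceil\log 2m\rceil$ and $t=dh$.

*Step 1: nested partitions of the positions.* Cut $[0,1)$ into half-open intervals of lengths $\deg(v)/2m$, in the order $\pi$. For $0\le i\le h$, mark each position whose interval contains a grid point $j/2^i$ with $0<j<2^i$. The *parts of level $i$* are the marked singletons and the maximal runs of unmarked positions.

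A run lies between consecutive grid points (counting 0 and 1), so it contains at most one grid point of the next level. This gives the following properties.

- Level 0 has one part, and level $i$ has fewer than $2^{i+1}$ parts.
- Each part splits into at most three parts at the next level.
- A non-singleton part of level $i$ has total degree at most $2m/2^i$. In particular, all parts of level $h$ are singletons.

For each gap between consecutive positions, record the first level at which it separates two parts. There are at most $h^n$ possibilities.

*Step 2: cells.* Represent each of the $2m$ ordered pairs $(u,v)$ of adjacent vertices by the point $(\pi(u),\pi(v))$. A *cell of level $i$* is a product $I\times J$ of two parts of level $i$. Cells, taken with their levels, form a tree under refinement. Each has at most nine children.

A cell is *heavy* if it contains more than $t$ points and neither $I$ nor $J$ is a singleton. The parent of a heavy cell is heavy, and no cell of level $h$ is heavy. There are at most $h\cdot2m/t\le n$ heavy cells.

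A cell is *terminal* if it is not heavy and is either the root or a child of a heavy cell. The terminal cells partition $[n]^2$, and this partition is symmetric under transposition. There are at most $9n+1$ terminal cells. A traversal of the tree describes them with at most $9n+1$ bits, which we record.

We need the following bound.

> (∗) For a fixed part $J$ of level $i$, at most $\sqrt{12n}$ terminal cells of level $i$ have the form $I\times J$.

This is clear for $i=0$. For $i\ge1$, there are fewer than $2^{i+1}$ choices of $I$. Also, all these cells have heavy parents with the same second side $J'$, which is not a singleton. The strip $[n]\times J'$ contains at most $2m/2^{i-1}$ points, so it contains at most $4m/(2^it)\le2n/2^i$ of these parents. Each parent contributes at most three cells. The number of cells is thus at most $\min(2^{i+1},6n/2^i)\le\sqrt{12n}$, which proves (∗).

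*Step 3: locating the vertices.* The *level* of an edge is the common level of the terminal cells containing its two points. Sort the edges by decreasing level, breaking ties arbitrarily. For a vertex $v$, let $vw(v)$ be its first incident edge, and let $\ell(v)$ be the level of that edge. Let $I(v)$ be the part of level $\ell(v)$ that contains $\pi(v)$.

Record all $w(v)$ and $\ell(v)$. By the AM–GM inequality, the number of possibilities is at most $(h+1)^n\prod_v\deg v\le(h+1)^nd^n$.

The first edge at $w(v)$ is no later than the first edge at $v$, with equality only if $w(w(v))=v$. So following the pointers $w$ always leads to a mutual pair. We describe the intervals $I(v)$ starting from these pairs.

- For a mutual pair $v,w(v)$, record the terminal cell $I(v)\times I(w(v))$. There are at most $9n+1\le12n$ choices for the two vertices together.
- For any other vertex $v$, assume that $I(w(v))$ is already known. Since $\ell(w(v))\ge\ell(v)$, this determines the part $J$ of level $\ell(v)$ that contains it. The cell $I(v)\times J$ is terminal, so by (∗) there are at most $\sqrt{12n}$ choices for $I(v)$.

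Altogether, the intervals take at most $\lceil\sqrt{12n}\rceil^n$ possibilities.

For each edge $uv$, both $\ell(u)$ and $\ell(v)$ are at least the level of the edge. The terminal cell containing the point of $(u,v)$ therefore contains all of $I(u)\times I(v)$. So the code determines this cell.

*Step 4: local comparisons.* Form a graph $K$ from $G$ by adding an edge $uu'$ whenever $u\ne u'$ and the points of some $(u,v)$ and $(u',v')$ share a terminal cell with at most $t$ points. The code so far determines $K$. It has at most $m(t+1)$ edges.

Orient $K$ according to $\pi$, and record the outdegrees. An acyclic orientation is determined by its outdegrees: repeatedly remove a vertex of outdegree zero and decrease the outdegrees of its remaining neighbours. The number of possibilities is at most
$$\prod_v(1+\deg_Kv)\le(1+d(t+1))^n.$$

*Step 5: the order.* Let $\prec$ be generated by this orientation and by the relations $u\prec u'$ for which $I(u)$ lies entirely to the left of $I(u')$. Then $\pi$ extends $\prec$, and the ends of every edge are comparable.

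Consider vertex-disjoint edges $a\prec b$ and $a'\prec b'$.

- Suppose that the points of $(a,b)$ and $(a',b')$ share a terminal cell. Neither side of this cell is a singleton, so it has at most $t$ points. Hence $aa'\in E(K)$, and $a,a'$ are comparable.
- Otherwise their terminal cells are disjoint rectangles, so their first sides or their second sides are disjoint intervals. Then $I(a),I(a')$ are disjoint or $I(b),I(b')$ are disjoint. The corresponding pair of vertices is comparable.

So $\prec$ is resolving.

The code is a tuple of integers from fixed ranges. The number of tuples is at most
$$h^n\cdot2^{9n+1}\cdot(h+1)^nd^n\cdot\lceil\sqrt{12n}\rceil^n\cdot(1+d(t+1))^n=(O(d^3h^3\sqrt n))^n.$$
Decoding takes polynomial time. If a tuple does not decode to a resolving order, let its entry in the list be a fixed linear order, which is resolving. ∎

**Proof of part 6.** Apply Lemma 7 to the entries of the list in Lemma 8. Each value is attained by a vertex order, and an optimal vertex order extends some entry. So the minimum value is the optimum.

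Exhaustive search takes time $(O(d^3\sqrt n\log^3n))^n$. The computation in Lemma 7 has a reversible circuit of size $2^{O(n)}$. Quantum minimum finding therefore takes time $n^{n/4}(O(d\log n))^{3n/2}$. ∎

## References

1. S. Caroppo, G. Da Lozzo, G. Di Battista. Quantum graph drawing. arXiv:2307.08371.
2. R. Ganian, H. Müller, S. Ordyniak, G. Paesani, M. Rychlicki. A tight subexponential-time algorithm for two-page book embedding. ICALP 2024.
3. T. Depian, S. D. Fink, R. Ganian, V. Surianarayanan. Linear layouts revisited: stacks, queues, and exact algorithms. ESA 2025; arXiv:2508.16319.
4. A. Agrawal, S. Cabello, M. Kaufmann, S. Saurabh, R. Sharma, Y. Uno, A. Wolff. Eliminating crossings in ordered graphs. SWAT 2024.
5. S. Caroppo, G. Da Lozzo, G. Di Battista. Quantum algorithms for one-sided crossing minimization. arXiv:2409.01942.
6. P. Angelini, G. Da Lozzo, G. Di Battista, F. Frati, M. Patrignani. 2-level quasi-planarity or how caterpillars climb (SPQR-)trees. SODA 2021.
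7. F. V. Fomin, P. A. Golovach, T. Inamdar, S. Saurabh, M. Zehavi. Tight parameterized (in)tractability of layered crossing minimization: subexponential algorithms and kernelization. arXiv:2510.13335.
8. Y. Kobayashi, Y. Okada, A. Wolff. Recognizing 2-layer and outer $k$-planar graphs. SoCG 2025; arXiv:2412.04042.
9. O. Amini, F. V. Fomin, S. Saurabh. Counting subgraphs via homomorphisms. SIAM J. Discrete Math. 26, 2012.
10. H. Fernau. Two-layer planarization: improving on parameterized algorithmics. J. Graph Algorithms Appl. 9, 2005.
11. Y. Kobayashi, H. Ohtsuka, H. Tamaki. An improved fixed-parameter algorithm for one-page crossing minimization. IPEC 2017.
12. L. K. Grover. A fast quantum mechanical algorithm for database search. STOC 1996.
13. C. Dürr, P. Høyer. A quantum algorithm for finding the minimum. arXiv:quant-ph/9607014.
14. L. Babai. Graph isomorphism in quasipolynomial time. STOC 2016.
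15. R. J. Lipton, R. E. Tarjan. A separator theorem for planar graphs. SIAM J. Appl. Math. 36, 1979.
16. G. Turán. On the succinct representation of graphs. Discrete Appl. Math. 8, 1984.
17. F. Bernhart, P. C. Kainen. The book thickness of a graph. J. Combin. Theory Ser. B 27, 1979.
18. L. S. Heath, A. L. Rosenberg. Laying out graphs using queues. SIAM J. Comput. 21, 1992.
19. G. Jacobson. Space-efficient static trees and graphs. FOCS 1989.
20. H. L. Bodlaender, J. Nederlof, T. C. van der Zanden. Subexponential time algorithms for embedding $H$-minor free graphs. ICALP 2016.
21. A. Björklund. Determinant sums for undirected Hamiltonicity. SIAM J. Comput. 43, 2014. A. Björklund, T. Husfeldt, P. Kaski, M. Koivisto. Narrow sieves for parameterized paths and packings. J. Comput. Syst. Sci. 87, 2017.
22. A. Ambainis, K. Balodis, J. Iraids, M. Kokainis, K. Prūsis, J. Vihrovs. Quantum speedups for exponential-time dynamic programming algorithms. SODA 2019.
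23. M. Miyamoto, M. Iwamura, K. Kise, F. Le Gall. Quantum speedup for the minimum Steiner tree problem. COCOON 2020.
24. Improved quantum algorithms for TSP and more. arXiv:2611.33730.
25. J. B. Saxe. Dynamic-programming algorithms for recognizing small-bandwidth graphs in polynomial time. SIAM J. Algebraic Discrete Methods 1, 1980.
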